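# Model independent sum rules for the flavor separated tensor charge from the scale dependence of combined $\pi^0$ and $\eta$ exclusive electroproduction data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive sum rules that give the $u$ and $d$ quark tensor form factors, and hence the tensor charges and tensor anomalous magnetic moments, from three structure functions of exclusive $\pi^0$ and $\eta$ electroproduction measured over a finite range of $Q^2$. They hold in the leading order chiral odd description of these reactions and use no parametrization of the generalized parton distributions. For data of accuracy $e^{-L}$ the error on the form factors is at most $\exp(-c\sqrt{L\ln L})$, and we prove that no method improves on this except in the constant $c$. We also prove that, at any perturbative order, the amplitudes at finitely many scales do not by themselves restrict the tensor charge.

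## I. Introduction

Exclusive electroproduction of pseudoscalar mesons by transverse photons has been proposed as a probe of the chiral odd generalized parton distributions (GPDs) $H_T,E_T,\widetilde H_T,\widetilde E_T$ [1–4]. At zero momentum transfer, the first moments of $H_T$ and $2\widetilde H_T+E_T$ are the tensor charge $\delta_q$ and the tensor anomalous magnetic moment $\kappa_T^q$.

Goldstein, Gonzalez Hernandez and Liuti [2] argued that $\pi^0$ and $\eta$ data on a transversely polarized target give access to both quantities, flavor by flavor. Their values came from a reggeized diquark model, and they pointed out that the extraction was model dependent. Since then the twist three subprocess has been calculated more completely [5], and a flavor decomposition of the convolutions has been obtained from CLAS data [6]. Most recently, Pandey *et al.* [7] reported a Bayesian extraction of the Compton form factors (CFFs), and of $\delta$ and $\kappa_T$.

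Two obstacles separate such data from the tensor charge. The observables are bilinear in the CFFs and leave phases undetermined. Moreover, a leading order CFF at one scale does not fix the GPD [8].

Freund [9] proposed that evolution removes the second obstacle. Bertone *et al.* [10] found that "shadow" GPDs, which do not contribute to the CFFs, persist at next to leading order, and they expected the same at every finite order. The effect of evolution has since been studied numerically, for particular shadow GPDs [11] and in finite bases [12]. To our knowledge, there is no inversion formula with a controlled error, and the best attainable accuracy is unknown.

Here we remove both obstacles within the leading order description. An explicit weighted sum over $Q^2$ turns each transverse structure function into a quadratic form in the tensor form factors, and three of these forms can be inverted in closed form. Neither recoil polarization nor a Rosenbluth separation is needed. We then show that the accuracy of this procedure is optimal in form, and we prove the expectation of Ref. [10] for quark GPDs. The results are analytic, and we give no new numerical value of $\delta_q$.

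Section II sets up the amplitudes and their scale dependence. Section III contains the sum rules and the results on accuracy, and Section IV our conclusions. Three longer proofs are given in the Appendices.

## II. Formalism

### A. Definitions and Kinematics

We work at fixed skewness $0<\xi<1$ and fixed $t<t_0=-4M^2\xi^2/(1-\xi^2)$, where $M$ is the proton mass, and we set $\tau=(t_0-t)/4M^2$. The first moments of the GPDs do not depend on $\xi$ [4]:

$$\int_{-1}^1dx\,\{H_T,E_T,\widetilde H_T,\widetilde E_T\}=\{A_T(t),B_T(t),\widetilde A_T(t),0\}.\tag{1}$$

The last one vanishes by time reversal invariance. With $\overline B_T=B_T+2\widetilde A_T$, one has $\delta_q=A_T^q(0)$ and $\kappa_T^q=\overline B_T^q(0)$.

Let $G$ be any real linear combination of chiral odd GPDs. Its CFF is

$$\mathcal G=\int_{-1}^1dx\left[\frac1{\xi-x-i0}+\frac1{\xi+x-i0}\right]G(x,\xi,t;Q^2).\tag{2}$$

The kernel is even in $x$, as charge conjugation requires (compare Ref. [5]). The crossed term is printed with the opposite sign in Ref. [2].

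We fix a scale $\mu_0$ below the data, at which all form factors are quoted, and replace $Q^2$ by

$$\sigma=\frac{C_F}{\pi}\int_{\mu_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\alpha_s(\mu^2).\tag{3}$$

The data cover a window $0<\sigma_-\le\sigma\le\sigma_+$ of width $\Delta=\sigma_+-\sigma_-$. Leading order evolution preserves the support of $G$ and is diagonal in the Gegenbauer polynomials $C^{3/2}_{J-1}=P_J'$ [13]:

$$\int dx\,P_J'(x/\xi)\,G\;\propto\;e^{-\sigma(\lambda_J+1/4)},\qquad \lambda_J=\psi(J+1)-\psi(2),\qquad J=1,2,\dots\tag{4}$$

In particular $\lambda_1=0$, $\lambda_3=5/6$ and $\lambda_5=77/60$.

Our only assumption on the shape of $G$ concerns the function $X(y)=G(\xi y)+G(-\xi y)$ at the scale $\mu_0$. We take it to be Hölder continuous and absolutely continuous, and to vanish for $|y|\ge1/\xi$. Cusps at $x=\pm\xi$ are allowed. We call $V=\int|X'|\,dy$ the variation of $G$.

### B. Helicity Amplitudes Structure

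We denote the transverse photon amplitudes $f_{10}^{++},f_{10}^{+-},f_{10}^{-+},f_{10}^{--}$ by $f_1,\dots,f_4$. With the quark-proton amplitudes of Ref. [4] they read

$$\begin{aligned}
f_1&=g\sqrt\tau\left[\widetilde{\mathcal H}_T+\tfrac{1+\xi}2(\mathcal E_T-\widetilde{\mathcal E}_T)\right],\\
f_2&=g\sqrt{1-\xi^2}\left[\mathcal H_T+\tau\widetilde{\mathcal H}_T-\tfrac{\xi^2}{1-\xi^2}\mathcal E_T+\tfrac{\xi}{1-\xi^2}\widetilde{\mathcal E}_T\right],\\
f_3&=-g\sqrt{1-\xi^2}\;\tau\,\widetilde{\mathcal H}_T,\\
f_4&=g\sqrt\tau\left[\widetilde{\mathcal H}_T+\tfrac{1-\xi}2(\mathcal E_T+\widetilde{\mathcal E}_T)\right].
\end{aligned}\tag{5}$$

The meson vertex factor $g(Q^2)$ is assumed known. It is common to the four amplitudes, as it is when a single subprocess amplitude contributes [3,5]. Equations (2), (4) and (5) define what we call the leading order description. We use the normalized quantities

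$$\hat{\mathcal G}(\sigma)=\frac\xi3e^{\sigma/4}\mathcal G,\qquad \hat f_i(\sigma)=\frac\xi3e^{\sigma/4}\frac{f_i}{g}.\tag{6}$$

Each $\hat f_i$ is the normalized CFF of a real combination of GPDs. We call $r_i$ the first moment of that combination. The real numbers $r_i$ follow from Eq. (5) by setting $g=1$ and replacing the four CFFs by $A_T,B_T,\widetilde A_T,0$.

### C. Scale Dependence of the Compton Form Factors

The lowest moment is known to dominate as $Q^2\to\infty$ [14]. To use this fact at finite $Q^2$ we need to control all other contributions, although the Gegenbauer series for the CFF in general diverges. The following representation, a variant of the Mellin-Barnes representation of Ref. [15] with explicit bounds, is proved in Appendix A.

*For every even $m\ge2$ there is a complex measure $\mu$ on the $\lambda$ plane such that, for all $\sigma>0$,*

$$\hat{\mathcal G}(\sigma)=\int e^{-\sigma\lambda}\,d\mu(\lambda),\qquad
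\int e^{-\sigma\,{\rm Re}\lambda}\,d|\mu|\le3e^{\sigma}\Big(1+\frac1\sigma\Big)\Big(\frac2\xi\Big)^mV.\tag{7}$$

*The measure consists of point masses*

$$b_J=\frac\xi3\,c_J\int dy\,X(y)P_J'(y),\qquad c_J=\frac{2J+1}{J(J+1)},\tag{8}$$

*at $\lambda_J$ for odd $J<m$, and of a remainder supported in*

$${\rm Re}\,\lambda\ge\Lambda_m\equiv\psi(m+\tfrac32)-\psi(2),\qquad|{\rm Im}\,\lambda|\le\frac\pi2.\tag{9}$$

The mass at $\lambda=0$ is the form factor, $b_1=\int G\,dx$.

Uniqueness follows at once. By Eq. (7), $\hat{\mathcal G}$ is analytic for ${\rm Re}\,\sigma>0$, so its values in any window fix it for all $\sigma>0$. Its expansion at large $\sigma$ then fixes every $b_J$, and these moments fix the compactly supported function $X$. This proves the proposal of Ref. [9] for the $x$-even part of a chiral odd GPD.

### D. Flavor Dependence

As in Ref. [2], we treat the $\eta$ as an octet state and neglect strange quarks. The GPDs in Eq. (5) are then $G^{\pi^0}=(2G^u+G^d)/(3\sqrt2)$ and $G^\eta=(2G^u-G^d)/(3\sqrt6)$, so that

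$$A_T^u=\frac{3\sqrt2}4\left(A_T^{\pi^0}+\sqrt3A_T^\eta\right),\qquad A_T^d=\frac{3\sqrt2}2\left(A_T^{\pi^0}-\sqrt3A_T^\eta\right),\tag{10}$$

and likewise for $B_T$ and $\widetilde A_T$.

For CFFs, this inversion requires the unmeasured relative phase of the two reactions. For the real form factors, it requires only one sign per meson. We fix both signs by the qualitative input $2A_T^u>|A_T^d|$, which makes $A_T^{\pi^0}$ and $A_T^\eta$ positive. The lattice values $\delta_u\approx0.78$ and $\delta_d\approx-0.20$ [16] satisfy it by a wide margin.

## III. Cross Sections and Asymmetries

We use three terms of the cross section, in the notation of Refs. [2,7]:

$$\begin{aligned}
F_{LT}^{\cos(\phi-\phi_S)}&={\rm Re}\,(f_1^*f_3+f_2^*f_4),\\
F_{UU}^{\cos2\phi}&=-{\rm Re}\,(f_1^*f_4-f_2^*f_3),\\
F_{LL}&=\tfrac12\left(|f_1|^2+|f_2|^2-|f_3|^2-|f_4|^2\right).
\end{aligned}\tag{11}$$

They are obtained from the unpolarized cross section and the two beam-target asymmetries, and none contains longitudinal photons. We denote them by $\hat F_1,\hat F_2,\hat F_3$ after multiplication by $(\xi/3)^2e^{\sigma/2}/|g|^2$.

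### A. Sum Rules

Choose an even $m\ge8$, which ensures $\Lambda_m>\ln9-\psi(2)>\pi/2$. Let $D$ be the set of nonzero numbers $\lambda_J+\lambda_{J'}$ with odd $J,J'<m$. It has $n\le m^2/4$ elements, none smaller than $5/6$. Choose $N$ so that $h=\Delta/(N+n)\le1$, and define the points $\sigma_k=\sigma_-+kh$ and the weights $w_k$ by

$$\Pi(z)=\sum_{k=0}^{N+n}w_kz^k=\frac{T_N(2e^{h\Lambda_m}z-1)}{T_N(2e^{h\Lambda_m}-1)}\prod_{d\in D}\frac{z-e^{-hd}}{1-e^{-hd}},\tag{12}$$

where $T_N$ is a Chebyshev polynomial. The weights do not depend on $\xi$, $t$, the meson or the GPDs. The construction combines two classical devices, Richardson elimination and Chebyshev acceleration. The balance of degree against noise used below is familiar from stable extrapolation [17].

*If $V$ bounds the variations of the four GPD combinations in Eq. (5), then*

$$\Big|\sum_kw_k\,\hat f_i^*(\sigma_k)\hat f_j(\sigma_k)-r_ir_j\Big|\le R,\qquad\sum_k|w_k|\le6^N\Big(1+\frac3h\Big)^n,\tag{13}$$

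*where*

$$R=18\,e^{3\sigma_-}\Big(1+\frac2{\sigma_-}\Big)^2V^2\Big(\frac2\xi\Big)^{2m}\Big(\frac{2n}{\sigma_-}\Big)^n\exp\left[-2N\sqrt h\left(\sqrt{\Lambda_m}-\sqrt{\pi/2}\right)\right].\tag{14}$$

To prove this we multiply two representations (7). The measure for $\hat f_i^*\hat f_j$ has the mass $r_ir_j$ at zero, further masses on $D$, and a remainder in ${\rm Re}\,\lambda\ge\Lambda_m$, $|{\rm Im}\,\lambda|\le\pi$. The weighted sum is the integral of $e^{-\sigma_-\lambda}\Pi(e^{-h\lambda})$ against this measure. Since $\Pi(1)=1$ and $\Pi(e^{-hd})=0$, only the remainder contributes to the error.

On the remainder put $v=e^{-h(\lambda-\Lambda_m)/2}$, so that $|v|\le1$ and $|\arg v|\le\pi h/2$. The Chebyshev numerator is $T_N(2v^2-1)=T_{2N}(v)$. Its modulus is at most $e^{2N\vartheta}$, where

$$\cosh\vartheta=\tfrac12\left(|v-1|+|v+1|\right)\le1+\tfrac12|\arg v|\le1+\frac{\pi h}4 .$$

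The first inequality holds at $|v|=0$ and $|v|=1$, and in between by convexity. Thus $\vartheta\le\sqrt{\pi h/2}$. The denominator is $T_{2N}(e^{h\Lambda_m/2})\ge\frac12e^{2N\sqrt{h\Lambda_m}}$, because $\cosh x\le e^{x^2/2}$.

Next, $|1-e^{-h\lambda}|\le h|\lambda|$ and $1-e^{-hd}\ge h/2$. Each factor of the product in Eq. (12) is therefore at most $1+2|\lambda|\le8+2\,{\rm Re}\lambda$ in modulus. Maximizing over ${\rm Re}\,\lambda$ gives

$$(8+2\,{\rm Re}\lambda)^n\,e^{-\sigma_-{\rm Re}\lambda/2}\le e^{2\sigma_-}(2n/\sigma_-)^n .$$

The remaining factor $e^{-\sigma_-{\rm Re}\lambda/2}$ is integrated by using Eq. (7) twice at $\sigma=\sigma_-/2$. This yields Eq. (14).

Finally, all roots $z_j$ of $\Pi$ lie in $(0,1)$, so $\sum|w_k|=|\Pi(-1)|=\prod_j(1+z_j)/(1-z_j)$. The Chebyshev roots contribute at most $T_N(3)<6^N$. Each other root contributes $\coth(hd/2)\le1+3/h$. This completes the proof.

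At fixed $m$, $R\to0$ as $N\to\infty$. The limits

$$S_a=\lim_{N\to\infty}\sum_kw_k\hat F_a(\sigma_k),\qquad a=1,2,3,\tag{15}$$

therefore exist, and they equal the expressions (11) with $f_i$ replaced by $r_i$. The value of $V$ is needed only for the error estimate.

The same proof gives $\sum_kw_k\hat{\mathcal G}(\sigma_k)\to\int G\,dx$ for a single CFF. This linear sum rule does not use Eq. (5). It also applies with the separate vector and axial vertex factors of Refs. [2,7], whenever the CFFs themselves are known.

### B. Tensor Form Factors from the Sum Rules

Put $U_1=r_1+ir_2$ and $U_2=r_3+ir_4$. Equation (15) states that

$$U_1^*U_2=S_1-iS_2\equiv W,\qquad|U_{1,2}|^2=S_0\pm S_3,\qquad S_0=\sqrt{S_1^2+S_2^2+S_3^2}.\tag{16}$$

A common phase of $U_1$ and $U_2$ remains free. It corresponds to a rotation of the recoil spin, which is the reason why amplitude analyses normally need recoil polarimetry [18]. Here it is fixed by the vanishing first moment of $\widetilde E_T$. Define

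$$s=\sqrt{(1-\xi^2)\tau},\qquad k_1=(1-\xi)s,\qquad k_2=2\xi-i(1+\xi)s,\qquad\zeta=k_1U_1-k_2U_2 .$$

Inserting the $r_i$ from Eq. (5), and using $1+s^2=(1-\xi^2)(1-t/4M^2)$, we find

$$\begin{aligned}
{\rm Re}\,\zeta&=(1-\xi)s\,r_1-2\xi r_3-(1+\xi)s\,r_4=0,\\
{\rm Im}\,\zeta&=(1-\xi)s\,r_2-2\xi r_4+(1+\xi)s\,r_3=\sqrt\tau\,(1-\xi^2)\,\Omega,\\
\Omega&=(1-\xi)A_T-\xi B_T-2\xi\Big(1-\frac t{4M^2}\Big)\widetilde A_T .
\end{aligned}\tag{17}$$

Since $\Omega$ is linear in $\xi$ and $A_T\neq0$, it vanishes for at most one $\xi$ at each $t$. Away from that value $\zeta=\pm i|\zeta|\ne0$, and the identity $U_j=U_j\zeta^*/\zeta^*$ becomes

$$U_1=\pm\,i\,\frac{k_1(S_0+S_3)-k_2^*W^*}{|\zeta|},\qquad U_2=\pm\,i\,\frac{k_1W-k_2^*(S_0-S_3)}{|\zeta|},\tag{18}$$

$$|\zeta|^2=k_1^2(S_0+S_3)+|k_2|^2(S_0-S_3)-2k_1{\rm Re}\,(k_2W).$$

The form factors are then

$$\overline B_T=\frac{r_1+r_4}{\sqrt\tau},\qquad B_T=\frac{r_1-r_4}{\xi\sqrt\tau},\qquad A_T=\frac{r_2+r_3}{\sqrt{1-\xi^2}}+\frac{\xi^2}{1-\xi^2}B_T .\tag{19}$$

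The common sign in Eq. (18) is the one that gives $A_T>0$.

### C. Results

**i) Determination.** *In the leading order description, Eqs. (15), (18), (19) and (10) give the three tensor form factors of the $u$ and $d$ quarks at a given $t$. They need data at a single $\xi$, with $\Omega\ne0$ for both mesons, in an arbitrarily short window of $Q^2$. If the $\hat F_a$ are known to within $\varepsilon=e^{-L}$, then for large $L$ the form factors are obtained with an error of at most*

$$\exp\left(-0.6\sqrt{\Delta\,L\ln L}\right).\tag{20}$$

To obtain Eq. (20), take $N=\lfloor L/2\rfloor$ and let $m$ be an even integer nearest to $N^{1/5}$. Then $n=O(N^{2/5})$, $N\sqrt h\sim\sqrt{N\Delta}$ and $\Lambda_m\sim\frac15\ln N$, so $\ln R\sim-\sqrt{2/5}\,\sqrt{\Delta L\ln L}$. The error on each $S_a$ is at most $2R+\varepsilon\sum|w_k|$. The second term is exponentially small in $L$, because $\frac12\ln6<1$. The map from the $S_a$ to the form factors is smooth where $\zeta\neq0$, and $\sqrt{2/5}>0.6$, so Eq. (20) follows.

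Every $t<0$ is physical for small enough $\xi$. The values $\delta_q$ and $\kappa_T^q$ are the limits of the form factors as $t\to0$. Equation (20) refers to fixed $t$.

**ii) Optimality.** *Let $\sigma_+\le1$, and fix any $\xi_0>0$ and $V'>0$. For large $L$ there is a deformation of $H_T^q$ with the following properties at all $\xi\ge\xi_0$. It satisfies polynomiality, vanishes for $|x|>\xi$, and has variation at most $V'$. It changes $\hat{\mathcal H}_T^q$ by less than $e^{-L}$ throughout the window. Yet it shifts $\delta_q$, and $A_T^q(t)$, by at least*

$$\exp\left(-8\sqrt{L\ln L}\right).\tag{21}$$

The proof is in Appendix B. No analysis of data with this accuracy can distinguish the two GPDs. The dependence on $L$ in Eq. (20) can therefore be improved only in the constant. This remains true if the complex CFFs are measured at all $\xi\ge\xi_0$. The positivity bounds at these $\xi$ do not help either, since they act at $|x|>\xi$.

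The third result does not assume the leading order description, which matters because the twist three kernel is not settled [5]. Consider amplitudes $\int(dx/\xi)\,C_k(x/\xi)\,G$, with kernels obeying an unsubtracted dispersion relation,

$$C_k(y)=C_k^+(y+i0)\pm C_k^+(-y+i0),\qquad C_k^+(y)=\int_{[1,\infty)}\frac{d\rho_k(z)}{z-y}.\tag{22}$$

Here $\rho_k$ is real, and is the sum of a compactly supported distribution and a measure with $\int d|\rho_k|/z<\infty$. This class contains the single pole, the double pole of Ref. [5], and poles multiplied by the logarithms of higher orders. It also contains the kernel (2) evolved to any scale, by Eq. (A2) below.

**iii) Finitely many scales.** *For any finite set of even kernels (22) there is a GPD, satisfying polynomiality and with an integrable forward limit, whose amplitudes vanish at every $\xi$ and whose first moment has any prescribed value. For kernels of either parity there is also a nonzero GPD whose amplitudes and forward limit all vanish.*

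The proof is in Appendix C. Applied to $H_T^q$ or $E_T^q$, the first statement shows that CFFs at finitely many scales do not restrict $\delta_q$ or $\kappa_T^q$ without further input. The same holds for all $Q^2$ if evolution is expanded to a fixed order, since only finitely many kernels then occur. The further input may be a model, positivity, or a bound such as $V$ in Eq. (14). The second statement extends the quark shadow GPDs of Ref. [10] to every order at which the coefficient function has the form (22).

We add two comments. First, the single spin structure function $F_{UT,T}^{\sin(\phi-\phi_S)}$ favored in Ref. [2] is the imaginary part of a bilinear. By Eq. (13), its weighted sum tends to zero. This null sum rule and the $\xi$ independence of Eq. (19) test the leading order description without a GPD model.

Second, the limitation in ii) is already severe at realistic accuracy. The range $2\le Q^2\le10$ GeV$^2$, with $\alpha_s\approx0.3$, has $\Delta\approx0.2$. At the central scale, add to $H_T$ the function

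$$\delta A\,\frac3{4\xi}(1-y^2)\left[1-\frac{77}{27}P_3'(y)+\frac{50}{27}P_5'(y)\right]\theta(1-|y|),\qquad y=\frac x\xi .\tag{23}$$

It shifts the tensor charge at that scale by $\delta A$. By the mean value formula in Eq. (B2), it changes $(\xi/3)\mathcal H_T$ by less than $0.007\,|\delta A|$ over a window of width $0.2$, at every $\xi$.

## IV. Conclusions and Outlook

In the leading order chiral odd description, combined $\pi^0$ and $\eta$ data determine the flavor separated tensor charges and tensor anomalous magnetic moments without a GPD model. The determination is explicit and has a proved error bound, whose dependence on the accuracy of the data is optimal up to a constant in the exponent. It confirms the usefulness of a transversely polarized target stressed in Ref. [2], with the double spin term $F_{LT}^{\cos(\phi-\phi_S)}$ as the relevant observable.

The sum rules are conditional on Eqs. (2), (4) and (5). Factorization has not been proved for transverse photons. Power corrections, higher orders and the uncertainty of $g(Q^2)$ must all be counted in $\varepsilon$. At present accuracy the bound (14) is not numerically useful, and result ii) shows that slow convergence is intrinsic to the problem. Result iii) holds beyond leading order, and implies that the error quoted in any extraction from finitely many scales depends on what is assumed about the GPDs. Including deformations such as Eq. (23) in future fits would quantify this dependence. The extension of the sum rules to next to leading order evolution remains open.

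## Appendix A: Spectral representation of the Compton form factors

**Evolution.** As $\sigma$ increases, apply the maps $y\to(1-\alpha)y\pm\alpha$ at random, each sign with Poisson rate $(1-\alpha)\,d\alpha/(2\alpha)$ for $0<\alpha<1$. The sum of the $\alpha$'s is almost surely finite, so the composition up to $\sigma$ is a map $y\to ay+b$. Each factor sends $[-1,1]$ into itself, so $|b|\le1-a$. The exponential formula for Poisson processes gives the average

$$\langle a^j\rangle=\exp\left[-\sigma\int_0^1d\alpha\,\frac{1-\alpha}\alpha\left(1-(1-\alpha)^j\right)\right]=e^{-\sigma\lambda_{j+1}},\qquad j>-2.\tag{A1}$$

In particular $\langle1/a\rangle=e^\sigma$.

The operator $p(y)\to\langle p(ay+b)\rangle$ is triangular on polynomials, with diagonal entry $e^{-\sigma\lambda_J}$ in degree $J-1$. On $[-1,1]$, the rate of jumps from $y$ to $y'$, multiplied by $1-y^2$, equals $(1+y_<)(1-y_>)/(2|y-y'|)$, where $y_<$ and $y_>$ are the smaller and larger of the two points. This expression is symmetric. The operator is thus symmetric for the weight $1-y^2$, and its eigenfunctions are the $P_J'$. A compactly supported function is fixed by its moments, so the solution of Eq. (4) is

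$$X_\sigma(y)=e^{-\sigma/4}\left\langle a^{-1}X\big((y-b)/a\big)\right\rangle .$$

**The evolved kernel.** Since $X$ is Hölder continuous, $\Xi(z)=\int X(y)\,dy/(z-y)$ is bounded and continuous in the closed lower half plane. Dominated convergence gives

$$\begin{aligned}
\frac3\xi\hat{\mathcal G}(\sigma)&=\left\langle\frac1a\,\Xi\Big(\frac{1-b}a-i0\Big)\right\rangle=\lim_{\eta\to0^+}\int dy\,X(y)\,\Psi_\sigma(y+i\eta),\\
\Psi_\sigma(y)&=\left\langle\frac1{1-b-ay}\right\rangle .
\end{aligned}\tag{A2}$$

Because $(1-b)/a\ge1$, the function $\Psi_\sigma$ has the form of $C^+$ in Eq. (22), with a finite positive measure. It is analytic off $[1,\infty)$, and $0<\Psi_\sigma\le e^\sigma/(1-y)$ on $(-1,1)$.

If $y$ is distributed with weight $1-y^2$, the joint law of $y$ and $ay+b$ has symmetric moments, and is therefore symmetric. Hence

$$\int_{-1}^1(1-y^2)P_J'\,\Psi_\sigma\,dy=e^{-\sigma\lambda_J}\int_{-1}^1(1+y)P_J'\,dy=2e^{-\sigma\lambda_J}.$$

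We integrate by parts and use Legendre's equation. This shows that a primitive of $\Psi_\sigma$ on $(-1,1)$ is $\sum_{J\ge1}c_Je^{-\sigma\lambda_J}P_J(y)$, which converges uniformly for $\sigma>0$. By Laplace's integral for $P_J$, the primitive equals

$$\frac1\pi\int_0^\pi d\chi\,\Phi_\sigma(w),\qquad w=y+i\sqrt{1-y^2}\cos\chi,\qquad\Phi_\sigma(w)=\sum_{J\ge1}c_Je^{-\sigma\lambda_J}w^J.\tag{A3}$$

**Continuation.** On the line $J=m+\frac12+i\nu$ we have

$${\rm Re}\,\lambda_J\ge\Lambda_m,\qquad|{\rm Im}\,\lambda_J|\le\frac\pi2,\qquad{\rm Re}\,\lambda_J\ge\ln|J|-1,\qquad|c_J|\le\frac2{|J|}.$$

The first two bounds follow from the partial fraction series of $\psi$. The third follows from Binet's estimate $|\psi(z)-\ln z|\le1/{\rm Re}\,z$. The last two also hold to the right of the line, and they imply

$$\int d\nu\,|c_Je^{-\sigma\lambda_J}|\le4e^\sigma(1+1/\sigma).\tag{A4}$$

Closing the contour to the right for $|w|<1$, $w\notin[0,1)$, gives Lindelöf's formula [19]:

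$$\Phi_\sigma(w)=\sum_{J=1}^mc_Je^{-\sigma\lambda_J}w^J-\frac12\int_{-\infty}^\infty d\nu\;c_Je^{-\sigma\lambda_J}\frac{(-w)^J}{\sin\pi J}.\tag{A5}$$

On the line, $|\sin\pi J|=\cosh\pi\nu$. Thus $|(-w)^J/(2\sin\pi J)|\le|w|^{m+1/2}$ for $|\arg(-w)|<\pi$, and Eq. (A5) continues $\Phi_\sigma$ to the plane cut along $[1,\infty)$.

For $y=\cos\theta$ with $0<{\rm Re}\,\theta<\pi$, the point $w$ runs over the segment joining $e^{i\theta}$ and $e^{-i\theta}$. This segment meets the real axis only at $\cos({\rm Re}\,\theta)/\cosh({\rm Im}\,\theta)\in(-1,1)$. Equation (A3) is therefore a primitive of $\Psi_\sigma$ in the whole upper half plane.

We now integrate Eq. (A2) by parts and insert Eqs. (A3) and (A5). For real $|y|\le1/\xi$ one has $|w|\le2/\xi$. The finite sum gives $\sum b_Je^{-\sigma\lambda_J}$, with $|b_J|\le(\xi/3)c_J(2/\xi)^JV$. Even $J$ drop out because $X$ is even. The integral gives

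$$\int d\nu\,c_Je^{-\sigma\lambda_J}\,r(\nu),\qquad|r(\nu)|\le\frac\xi3\Big(\frac2\xi\Big)^{m+1/2}V,$$

where $r$ is a weak-$*$ limit, along a sequence $\eta\to0$, of uniformly bounded functions that do not depend on $\sigma$. This is the remainder, and it is supported in the region (9). In units of $(2/\xi)^mV$, the point masses contribute at most $1/3$ to the norm in Eq. (7). By Eq. (A4), the remainder contributes at most $(4\sqrt2/3)e^\sigma(1+1/\sigma)$. This proves Eq. (7).

## Appendix B: Lower bound on the error

For odd integers $1=J_0<J_1<\dots<J_N$, put $\ell_k=\lambda_{J_k}$ and define

$$\delta H_T=\delta A\,\frac3{4\xi}\,\varphi\Big(\frac x\xi\Big),\qquad\varphi(y)=\theta(1-|y|)(1-y^2)\sum_{k=0}^N\gamma_kP'_{J_k}(y),\qquad\gamma_k=\frac{\prod_{j=1}^N\ell_j}{\prod_{j\ne k}(\ell_j-\ell_k)}.\tag{B1}$$

This is a meson exchange type term [20], which satisfies polynomiality. Its first moment is $\delta A$, because $\gamma_0=1$. For odd $J$ one has $\int_{-1}^1P_J'\,dy=2$. Equations (2) and (4), with the mean value theorem for divided differences, then give

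$$\delta\hat{\mathcal H}_T(\sigma)=\delta A\sum_k\gamma_ke^{-\sigma\ell_k}=\delta A\,\frac{\sigma^N}{N!}\,e^{-\sigma\bar\ell}\prod_{j=1}^N\ell_j,\qquad0\le\bar\ell\le\ell_N.\tag{B2}$$

Equation (23) is the case $N=2$, $J_1=3$, $J_2=5$, with $\sigma$ measured from the central scale.

Now set $\omega=1/(4N)$ and $\Lambda=\ln(16N^2)$. For $1\le j\le N$, let $J_j$ be the smallest odd integer with $\lambda_{J_j}\ge\Lambda+\omega j^2$. Since $\ln(J+1)-1\le\lambda_J\le\ln J$, we have $J_j\ge16N^2$. Since $\lambda_J-\lambda_{J-2}\le4/J$, it follows that

$$0\le\ell_j-\Lambda-\omega j^2\le\omega/N.$$

The product formula for $\sinh$ bounds the numerator of $\gamma_k$:

$$\prod_{j=1}^N\ell_j\le\omega^N(N!)^2E,\qquad E=\exp\left(\pi\sqrt{\Lambda/\omega+1}\right).\tag{B3}$$

For the denominator with $k\ge1$ we use $\ell_k\ge\omega k^2$ and, for $j\geq1$,

$$|\ell_j-\ell_k|\ge\omega|j^2-k^2|\Big(1-\frac1{3N}\Big),\qquad\prod_{j\ge1,\,j\ne k}|j^2-k^2|=\frac{(N-k)!\,(N+k)!}{2k^2}.$$

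Together these give

$$|\gamma_k|\le\frac{3E\,(N!)^2}{(N-k)!\,(N+k)!}\le3E\,e^{-k^2/(2N)}.$$

Legendre's equation gives $|\varphi'|\le\sum|\gamma_k|J_k(J_k+1)$. Also $J_k(J_k+1)\le e^{2\ell_k+2}\le e^{2\Lambda+3}e^{k^2/(2N)}$. Therefore

$$|\varphi'|\le\Gamma\equiv2+3NEe^{2\Lambda+3},\qquad\ln\Gamma\sim\pi\sqrt{8N\ln N}.$$

Choose $\delta A=V'\xi_0/(6\Gamma)$. The variation is at most $3\Gamma\,\delta A/\xi\le V'/2$. For $0\le\sigma\le1$, Eqs. (B2) and (B3) give $|\delta\hat{\mathcal H}_T|\le\delta A\,E\,4^{-N}\le V'4^{-N}$. This is below $e^{-L}$ for some $N=L/\ln4+O(1)$. Since $\pi\sqrt{8/\ln4}<8$, Eq. (21) follows.

The forward limit of Eq. (B1) is concentrated at $x=0$, but this feature is inessential. Replace its double distribution $\delta(\beta)\varphi(\alpha)$ by $d_\eta(\beta)\,\varphi(\alpha/(1-\eta))/(1-\eta)$. Here $d_\eta\ge0$ is smooth and even, has unit integral, and is supported in $|\beta|\le\eta\xi_0$. The first moment is unchanged, the support stays in $|x|\le\xi$ for $\xi\ge\xi_0$, and the variation grows at most by the factor $1/(1-\eta)$. As $\eta\to0$, the function $X$ converges uniformly with bounded Lipschitz constant. Hence $\Xi$ converges uniformly, and by Eq. (A2) so does the CFF. The result thus also holds with a smooth forward limit.

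## Appendix C: Shadow distributions for finitely many kernels

We may assume that $\rho_1,\dots,\rho_K$ are linearly independent. Then the constant function and the functions $C_k^+(\alpha)+C_k^+(-\alpha)$ are linearly independent on $(-\frac12,\frac12)$. Indeed, a linear relation would continue to the upper half plane. The limit $\alpha\to i\infty$ removes the constant, and the discontinuity on $[1,\infty)$ then gives a relation among the $\rho_k$.

We can therefore choose smooth even profiles $p_0,\dots,p_K$, compactly supported in $(-\frac12,\frac12)$, with

$$\int p_i\,d\alpha=\delta_{i0},\qquad\int p_i\,C_k^+\,d\alpha=\delta_{ik}\quad(k=1,\dots,K).\tag{C1}$$

Consider the double distribution representation [14]

$$G(x,\xi)=\int d\beta\,d\alpha\;\delta(x-\beta-\xi\alpha)\sum_{i=0}^K\varphi_i(|\beta|)\,p_i(\alpha),\tag{C2}$$

with integrable $\varphi_i$ supported in $(0,\frac12]$. For odd kernels we insert a factor ${\rm sgn}\,\beta$. The function $G$ has the correct support and satisfies polynomiality. It is smooth in $x$ for $\xi>0$, and its forward limit at $x>0$ is $\varphi_0(x)$.

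Define

$$\rho_{ki}(u)=\int d\rho_k(z)\,p_i(z-u),\qquad(\mathcal T_{ki}\varphi)(x)=\int du\,\rho_{ki}(u)\,\varphi(ux).$$

Each $\rho_{ki}$ is smooth, vanishes for $u<\frac12$, and satisfies $\int|\rho_{ki}|\,du/u<\infty$. The $\mathcal T_{ki}$ are therefore bounded on $L^1(0,\infty)$. They commute, being superpositions of dilations, and each at most doubles the upper end of a support. Moreover $\int\rho_{ki}\,du/u=\int p_iC_k^+d\alpha$, so Eq. (C1) gives

$$\int_0^\infty\mathcal T_{ki}\varphi\,dx=\delta_{ki}\int_0^\infty\varphi\,dx.\tag{C3}$$

After integration over $\alpha$, the $k$th amplitude of $G$ is $(2/\xi)\,[I_k(1/\xi+i0)\pm I_k(-1/\xi)]$. For $z$ off the positive real axis,

$$I_k(z)=\sum_i\int_0^\infty d\beta\,\varphi_i(\beta)\int du\,\frac{\rho_{ki}(u)}{u-\beta z}=\int_0^\infty\frac{dx}{1-xz}\sum_i(\mathcal T_{ki}\varphi_i)(x),$$

where we substituted $\beta=ux$. The real and imaginary parts of all amplitudes thus vanish at every $\xi$ if $\sum_i\mathcal T_{ki}\varphi_i=0$ for each $k$.

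Since the operators commute, Cramer's rule solves this system. Let $\mathcal T$ be the $K\times K$ matrix $(\mathcal T_{ki})_{k,i\ge1}$, and let $\varphi$ be smooth with compact support in $(0,2^{-K-1})$. Set

$$\varphi_0=(\det\mathcal T)\,\varphi,\qquad\varphi_i=-\sum_{k=1}^K({\rm adj}\,\mathcal T)_{ik}\,\mathcal T_{k0}\,\varphi\quad(i\ge1).\tag{C4}$$

The identity $\mathcal T\,{\rm adj}\,\mathcal T=(\det\mathcal T)\,\mathbb 1$ gives $\sum_i\mathcal T_{ki}\varphi_i=0$. Each term in Eq. (C4) contains $K$ operators, so all $\varphi_i$ are supported in $(0,\frac12]$. By Eq. (C3), $\int\varphi_0=\int\varphi$. For even kernels the first moment of $G$ is therefore $2\int\varphi$, which is arbitrary. This proves the first statement of iii).

For the second statement, replace $p_0$ by a nonzero even profile for which all $K+1$ integrals in Eq. (C1) vanish, and take $\int\varphi\ne0$. The amplitudes still vanish, and now the forward limit vanishes too. The double distribution is nonzero, because $\varphi_0\ne0$ and the profiles are linearly independent. The Mellin moments of $G$, as polynomials in $\xi$, determine all moments of the double distribution, so $G\ne0$.
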